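\documentclass[peerreview,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{prop}[theorem]{\textbf{Proposition}}
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newcommand{\Expt}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{The Achievable Distortion Region of Correlated Gaussian Sources on the Multi-Antenna Gaussian Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the achievable distortion region for sending a bivariate Gaussian source from a multi-antenna transmitter to two single-antenna receivers, each of which wants one component, at matched bandwidth. The channel need not be degraded, and the characterization holds for every source correlation and every input covariance constraint. Analog precoding combined with dirty paper and Wyner--Ziv coding attains the whole region. For any number of receivers with symmetric source and channel, we find the minimum common distortion at every power: uncoded regularized zero-forcing is optimal up to an explicit threshold, and the hybrid scheme is optimal beyond it. For asymmetric systems with integer bandwidth expansion, we find the minimum product of the distortions under an explicit condition on the source covariance.
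\end{abstract}

\section{Introduction}

Separate source and channel coding is optimal on a point-to-point link, but it can be strictly suboptimal in broadcasting, and few broadcast problems have a known distortion region. One of them is the transmission of a bivariate Gaussian source over the scalar Gaussian broadcast channel, where each receiver wants one component. Bross, Lapidoth and Tinguely \cite{BLT} showed that uncoded transmission is optimal below a threshold. Tian, Diggavi and Shamai \cite{TDS} completed the region with a hybrid scheme, and asked about more users, more sources and mismatched bandwidth.

Song, Chen and Tian \cite{SCT} later allowed the stronger receiver to want a vector. Tian, Chen, Diggavi and Shamai \cite{TCDS} gave sufficient conditions for uncoded transmission to be optimal with more receivers. Khezeli and Chen \cite{KC} developed a general converse method. The exact Gaussian results in these works concern the scalar channel, whose receivers are ordered by noise level. With several transmit antennas there is no such order. The capacity region for independent messages is known \cite{CS,VJG,VT,YC,WSS}, but to our knowledge the distortion region for correlated sources has been open even for two receivers.

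In this work we solve the two-receiver problem for any number of transmit antennas. The answer depends on the channel and its input constraint only through the two received powers and one angle. It joins the region of \cite{TDS}, where that angle is zero, to the two-user capacity region, where the sources are independent. We also solve the symmetric problem with any number of sources and receivers at every power, and obtain exact results for asymmetric systems with bandwidth expansion.

The proofs start from one observation. If the sources are distributed like the auxiliary variables of an optimal dirty paper code, then uncoded transmission meets the converse bound for that code. Less correlated sources are noisy versions of these variables, and a digital layer makes up the difference without loss. For more correlated sources uncoded transmission remains optimal, which we prove by applying the converse to other linear combinations of the sources.

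Several ingredients are borrowed. Superposing a dirty paper coded Wyner--Ziv layer on an analog layer appears in \cite{PPR,SCT}, and our lattice implementation follows \cite{ESZ}. Giving one source to the other receiver is the genie of \cite{BLT,SV}. Correlating the noises is due to Sato \cite{Sato}, the worst noise is taken from \cite{VJG,VT,YC}, and channel enhancement from \cite{WSS}.

\section{Problem Definition}

Let $\bS=(S_1,\ldots,S_K)^T$ be a memoryless zero-mean Gaussian source whose covariance $\Sigma\succ0$ has unit diagonal. The transmitter sends a real vector $\tilde\bX$, and receiver $k$ observes
\begin{align}
Y_k=X_k+Z_k,\qquad \bX=(X_1,\ldots,X_K)^T=H\tilde\bX .
\end{align}
The matrix $H$ is fixed and known to all terminals. The noise is Gaussian, memoryless and independent of the source, and each $Z_k$ has zero mean and unit variance. We write $G=HH^T$ and use natural logarithms.

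\begin{definition}
A code with bandwidth ratio $b$, a positive integer, maps $\bS^n$ to $\tilde\bX^{bn}$ and, for each $k$, maps $Y_k^{bn}$ to $\hat S_k^n$. Its distortions and its input matrix are
\begin{align}
d_k=\frac1n\sum_{i=1}^n\Expt\big(S_k(i)-\hat S_k(i)\big)^2,\qquad
\tilde\bP=\frac1{bn}\sum_{i=1}^{bn}\Expt\,\tilde\bX(i)\tilde\bX(i)^T .
\end{align}
Its received matrix is $H\tilde\bP H^T$.
\end{definition}

\begin{definition}
The vector $(D_1,\ldots,D_K)$ is achievable under a given input constraint if, for every $\epsilon>0$, some code meets the constraint and has $d_k\le D_k+\epsilon$ for all $k$.
\end{definition}

We consider the matrix constraint $\tilde\bP\preceq\Omega$ and the total power constraint $\tr\tilde\bP\le P$. Three simplifications will be used throughout.

First, we may design $\bX$ directly. The matrix constraint amounts to requiring the received matrix to be at most $\bP=H\Omega H^T$, since such an $\bX$ is produced by $\tilde\bX=\Omega H^T\bP^{\dagger}\bX$, where $\dagger$ is the pseudoinverse. If $G\succ0$, a received matrix $\bP$ costs total power $\tr(G^{-1}\bP)$, through the minimum-norm input $H^TG^{-1}\bX$.

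Second, the distortions do not depend on the correlation between different $Z_k$, so we may choose it freely.

Third, common randomness does not enlarge the region. The distortions and input matrix of a randomized code are a convex combination of those of finitely many deterministic codes. One can time-share these codes with the weights rounded down to rationals, and stay silent for the remaining time.

\section{Main Result}

Let $K=2$, and consider a matrix constraint for which $\bP$ has diagonal entries $P_1,P_2>0$. Define $\theta\in(0,\pi/2]$ and $\phi\in[0,\pi/2]$ by
\begin{align}
\cos\theta=|\Sigma_{12}|,\qquad \cos\phi=\frac{|\bP_{12}|}{\sqrt{P_1P_2}} .
\end{align}
For $\delta,\psi\in[0,\pi/2]$, with $x^+=\max(x,0)$, let
\begin{align}
g_k(\delta)&=\frac{1+P_k\sin^2\delta}{1+P_k},\\
f_k(\psi)&=\begin{cases}
g_k\big((\theta-\psi)^+\big)&\text{if }P_k\sin\psi\sin(\theta-\psi)\le\cos\theta,\\[1mm]
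\dfrac{\sin^2\theta}{1+P_k\sin^2\psi}&\text{otherwise.}
\end{cases}
\end{align}
For $0<\phi<\pi/2$, let $\delta_1^*$ and $\delta_2^*$ be the respective maximizers on $[0,\pi/2]$ of
\begin{align}
J_1(\delta)=\frac{1+P_2\sin^2(\phi+\delta)}{g_1(\delta)},\qquad
J_2(\delta)=\frac{1+P_1\sin^2(\phi+\delta)}{g_2(\delta)} .
\end{align}
Lemma \ref{lem:geometry} shows that they are unique, that $\phi+\delta_1^*+\delta_2^*<\pi/2$, and that the two maxima have a common value $J^*$. The single-user bound gives $D_k\ge g_k(0)$, and $D_k=1$ is trivial. It therefore suffices to consider $D_k=g_k(\delta_k)$ with $\delta_k\in[0,\pi/2]$.

\begin{theorem}\label{thm:two}
Let $K=2$ and $b=1$. If $\phi\ge\theta$, every such pair is achievable. If $0<\phi<\theta$, the pair is achievable if and only if
\begin{align}
D_1&\ge f_1(\phi+\delta_2)&&\text{when }\delta_2\le\delta_2^*,\label{eq:a}\\
D_2&\ge f_2(\phi+\delta_1)&&\text{when }\delta_1\le\delta_1^*,\label{eq:b}\\
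D_1D_2&\ge \sin^2\theta/J^*&&\text{when }\delta_1>\delta_1^*\text{ and }\delta_2>\delta_2^*.\label{eq:c}
\end{align}
\end{theorem}

\noindent\textit{Remark:} Uncoded transmission attains the first branch of $f_k$. The second branch uses one digital layer, and (\ref{eq:c}) in general uses one for each receiver. The remaining case $\phi=0$ is the scalar channel. For $P_1\ge P_2$, the theorem of \cite{TDS} reads $D_1\ge f_1(\delta_2)$ in this notation. Under a total or per-antenna power constraint, the region is the closure of the union of these regions over the admissible $\Omega$, because every code meets the matrix constraint given by its own input matrix.

\medskip
Next let $K\ge2$ be arbitrary, with equally correlated sources and equally spaced unit-norm channel vectors:
\begin{align}\label{eq:sym}
\Sigma=(1-\rho)I+\rho\mathbf{1}\mathbf{1}^T,\qquad G=(1-\kappa)I+\kappa\mathbf{1}\mathbf{1}^T,\qquad 0\le\rho,\kappa<1 .
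\end{align}

\begin{theorem}\label{thm:sym}
Assume (\ref{eq:sym}), $b=1$ and total power $P>0$. Put $T=I+\frac PK G$ and $\rho^*=\frac{\kappa P}{K+P}$. The smallest $D$ for which $(D,\ldots,D)$ is achievable is
\begin{align}
D^*=\begin{cases}
\big(\det\Sigma/\det T\big)^{1/K}&\text{if }\rho\le\rho^*,\\
\frac1K\tr(\Sigma T^{-1})&\text{if }\rho\ge\rho^*.
\end{cases}
\end{align}
In the second case $D^*$ is attained by the uncoded input $\tilde\bX\propto H^TT^{-1}\bS$.
\end{theorem}

\noindent\textit{Remark:} This input is the regularized zero-forcing precoder, or transmit Wiener filter \cite{JUN}. If $\rho\ge\kappa$, it is optimal among all codes at every power. Otherwise it is optimal exactly when $P\le K\rho/(\kappa-\rho)$. For $K=2$ and $\kappa\to1$ this becomes the threshold $2\rho/(1-\rho)$ of \cite{BLT,TDS}.

\medskip
Finally, let $\Sigma$ and $G\succ0$ be arbitrary. Let $Q=\diag(q_1,\ldots,q_K)$ maximize $\det(I+QG)$ subject to $q_k\ge0$ and $\sum_kq_k=P$. These are the dual uplink powers that attain the sum capacity \cite{VJG,VT}. Put $T=I+Q^{1/2}GQ^{1/2}$ and $\rho^*_{jk}=T_{jk}/\sqrt{T_{jj}T_{kk}}$.

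\begin{theorem}\label{thm:general}
Suppose that all $q_k>0$, and that there are vectors $\ba_1,\ldots,\ba_K\in\mathbb{R}^b$ with
\begin{align}\label{eq:factor}
\|\ba_k\|\le1,\qquad \Sigma_{jk}=\rho^*_{jk}\,\ba_j^T\ba_k\quad(j\ne k).
\end{align}
Then the minimum of $\prod_kD_k$ under total power $P$ and bandwidth ratio $b$ is $\det\Sigma/(\det T)^b$.
\end{theorem}

\noindent\textit{Remark:} Suppose that $b\ge K-1$ and no entry of $G$ vanishes. Then (\ref{eq:factor}) holds whenever the matrix $[\Sigma_{jk}/\rho^*_{jk}]$ is positive semidefinite: subtract its smallest eigenvalue from the diagonal and factor the result. This covers all $\Sigma$ in a neighborhood of $I$.

\section{Proof of the Main Result}

We first collect some known tools and construct the hybrid scheme. We then prove Theorem \ref{thm:two}, and turn to more receivers at the end.

\subsection{Preliminaries and Previous Results}

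Besides the channel coding theorem, we use the following published results.
\begin{itemize}
\item \emph{Conditional entropy power inequality} \cite{Bergmans}. If $Z^n$ is white Gaussian with variance $\nu$ and independent of $(A^n,V)$, then $e^{\frac2nh(A^n+Z^n|V)}\ge e^{\frac2nh(A^n|V)}+2\pi e\nu$.
\item \emph{Good lattices} \cite{ZF}. For every $\epsilon>0$ there is a lattice $\Lambda$ in some $\mathbb{R}^\ell$ whose Voronoi cell $\mathcal V$ has second moment one per dimension and satisfies $\log\operatorname{vol}\mathcal V\ge\ell(\frac12\log2\pi e-\epsilon)$.
\item \emph{Wyner--Ziv coding} \cite{Wyner}. Let a source $A$ and decoder side information $B$ be jointly memoryless real vectors with finite second moments. If $V\leftrightarrow A\leftrightarrow B$ is a Markov string, any rate above $I(A;V|B)$ suffices to approach the mean squared error of any estimator $\hat A(V,B)$.
\end{itemize}

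For a given code and a linear combination $V$ of $S_1,\ldots,S_K$, define
\begin{align}
e_k(V)=\frac1n\sum_{i=1}^n\Expt\big(V(i)-\Expt[V(i)|Y_k^{bn}]\big)^2 .
\end{align}
This is a quadratic form in $V$, with $e_k(V)\le\Expt V^2$ and $e_k(S_k)\le d_k$. For a set $\cA$ of receivers, $\bP_\cA$ denotes the corresponding principal submatrix of $\bP$. The first lemma is Sato's argument \cite{Sato}.

\begin{lemma}\label{lem:sato}
Consider a code whose received matrix is at most $\bP$. Let $V_k$, $k\in\cA$, be linear combinations of the sources with covariance $\Sigma_V\succ0$, and let $N\succ0$ have unit diagonal. Then
\begin{align}
\prod_{k\in\cA}e_k(V_k)\ge\det\Sigma_V\left(\frac{\det N}{\det(\bP_\cA+N)}\right)^b .
\end{align}
In particular, for $b=1$ we have $e_k(V)\ge\Expt V^2/(1+P_k)$, where $P_k=\bP_{kk}$.
\end{lemma}

\begin{IEEEproof}
Give the noises in $\cA$ the covariance $N$. Since Gaussian variables maximize entropy for given second moments,
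\begin{align*}
\frac n2\log\frac{\det\Sigma_V}{\prod_ke_k(V_k)}
\le h(V_\cA^n)-\sum_{k\in\cA}h(V_k^n|Y_k^{bn})
\le I(V_\cA^n;Y_\cA^{bn})
\le\frac{bn}2\log\frac{\det(\bP_\cA+N)}{\det N}.
\end{align*}
\end{IEEEproof}

For $\bP\succ0$, call $N\succ0$ a \emph{worst noise} if it has unit diagonal and
\begin{align}
\Psi=N^{-1}-M^{-1}\ \text{ is diagonal},\qquad\text{where }M=\bP+N.
\end{align}
The diagonal entries $\Psi_k$ are then positive. We write $\Gamma=\det M/\det N$. The next lemma is a form of the decision feedback construction in \cite{YC}.

\begin{lemma}\label{lem:worst}
A worst noise $N$ exists for every $\bP\succ0$. Let $\bX$ and $\mathbf Z$ be independent zero-mean Gaussian vectors with covariances $\bP$ and $N$. Put $\bY=\bX+\mathbf Z$ and $\bU=\Psi^{-1}N^{-1}\bX$. Then $\bU-\bY$ is independent of $\bY$ and has covariance $\Psi^{-1}$. Consequently
\begin{align}\label{eq:Uprop}
\Sigma_U=M+\Psi^{-1},\qquad \Var(U_k|Y_k)=\frac1{\Psi_k},\qquad e^{2I(\bU;\bY)}=\Gamma=\det\Sigma_U\prod_k\Psi_k .
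\end{align}
\end{lemma}

\begin{IEEEproof}
The ratio $\det(\bP+N)/\det N$ tends to infinity as $N$ approaches a singular matrix. It therefore has a minimizer among the positive definite matrices with unit diagonal. The derivative of its logarithm in $N_{jk}$, $j\neq k$, is $-2\Psi_{jk}$, so the minimizer is a worst noise.

Since $\Psi=N^{-1}\bP M^{-1}$, we have $\Psi^{-1}=M\bP^{-1}N$ and $\bU=M\bP^{-1}\bX$. Hence $\Expt\,\bU\bY^T=M$, so $\bU-\bY$ is independent of $\bY$. Its covariance is $M\bP^{-1}M-M=\Psi^{-1}$. The last identity in (\ref{eq:Uprop}) follows from $I(\bX;\bY)=I(\bU;\bY)=h(\bU)-h(\bU-\bY)$.
\end{IEEEproof}

\subsection{A Hybrid Coding Scheme}

Let $(\bS,\bU_1,\ldots,\bU_K)$ be zero-mean and jointly Gaussian, where each $\bU_k$ is a possibly empty vector. Let $\bX(1),\ldots,\bX(b)$ be linear functions of these variables with average covariance $\bP$. Let $\bY_k\in\mathbb{R}^b$ be the resulting output at receiver $k$. Each ordering of the receivers gives a rate vector
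\begin{align}\label{eq:rates}
R_k=I\big(\bU_k;\bY_k\,\big|\,\bS,\{\bU_j:j\text{ precedes }k\}\big).
\end{align}

\begin{prop}\label{prop:hybrid}
For every $(R_1,\ldots,R_K)$ in the convex hull of the vectors (\ref{eq:rates}), the distortions
\begin{align}
D_k=\Var(S_k|\bY_k)\,e^{-2R_k}
\end{align}
are achievable with received matrix at most $\bP$.
\end{prop}

\begin{IEEEproof}
Fix an ordering. Apply the Gram--Schmidt procedure to $\bS$ and then to the entries of the $\bU_k$ in that order, discarding dependent entries. This produces independent standard Gaussian variables $W_1,W_2,\ldots$, independent of $\bS$, and the inputs are linear functions of $(\bS,W)$. Let $k(j)$ be the receiver from whose vector $W_j$ arose, and let
\[
r_j=I(W_j;\bY_{k(j)}|\bS,W_1,\ldots,W_{j-1}).
\]
By the chain rule, $R_k=\sum_{j:k(j)=k}r_j$. Linear estimation of $W_j$ from $(\bY_{k(j)},\bS,W_1,\ldots,W_{j-1})$ gives an identity
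\begin{align}\label{eq:mmse}
\mathbf c_j^T\bY_{k(j)}=W_j+L_j+F_j .
\end{align}
Here $L_j$ is linear in $(\bS,W_1,\ldots,W_{j-1})$, and the estimation error $F_j$ has variance $e^{-2r_j}$. This error is uncorrelated with $\bS$, so it is a linear combination of the $W$'s and the channel noises only.

Take a good lattice $\Lambda\subset\mathbb{R}^\ell$ and divide the source into sub-blocks of length $\ell$. All linear functions above are now applied componentwise.

\emph{Encoding.} In each sub-block, layer $j$ carries a channel code symbol $C_j\in\mathcal V$, which may depend on the entire source. Using independent shared dithers $O_j$, uniform on $\mathcal V$, the encoder computes in turn
\[
W_j^\ell=[C_j-L_j^\ell-O_j]\bmod\Lambda
\]
and forms the input from $(\bS^\ell,W^\ell)$. Given the source and the earlier layers, $W_j^\ell$ is uniform on $\mathcal V$. Thus the vectors $W_j^\ell$ are i.i.d.\ over layers and sub-blocks and are independent of the source, whatever code symbols are sent. All time-averaged second moments therefore agree with the Gaussian model. In particular the received matrix is $\bP$.

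\emph{Digital decoding.} By (\ref{eq:mmse}), receiver $k(j)$ can compute
\[
[\mathbf c_j^T\bY_{k(j)}^\ell+O_j]\bmod\Lambda=[C_j+F_j^\ell]\bmod\Lambda .
\]
The noise in this channel is i.i.d.\ over sub-blocks and independent of the source, hence of the messages. Reduction modulo $\Lambda$ does not increase the norm. A uniform input therefore gives mutual information at least
\[
\log\operatorname{vol}\mathcal V-\tfrac\ell2\log(2\pi e\,e^{-2r_j})\ge\ell(r_j-\epsilon).
\]
Coding over sub-blocks delivers to receiver $k$ a message of rate $R_k-O(\epsilon)$ per source sample, with vanishing maximal error probability.

\emph{Estimation.} The pairs $(S_k^\ell,\bY_k^\ell)$ are i.i.d.\ over sub-blocks, and their law does not depend on the messages. Let the message for receiver $k$ be a Wyner--Ziv description of $S_k$ with side information $\bY_k$. Take $V$ to be $S_k^\ell$ plus independent white Gaussian noise of variance $\omega$. Let $\sigma^2$ be the value of $\Var(S_k|\bY_k)$ in the Gaussian model. Then
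\[
I(S_k^\ell;V|\bY_k^\ell)\le\tfrac\ell2\log(1+\sigma^2/\omega),
\]
and a linear estimator has distortion $\sigma^2/(1+\sigma^2/\omega)$. So with correctly decoded messages, the distortion approaches $\sigma^2e^{-2R_k}$ as $\epsilon\to0$.

To control decoding errors, clip the reconstruction to $[-B,B]$. Clipping adds at most $\Expt((|S_k|-B)^+)^2$ to the distortion. Decoding errors then add at most $(\Expt(|S_k|+B)^4\Pr\{\text{error}\})^{1/2}$. Both terms can be made arbitrarily small.

For a rational convex combination of orderings, group the sub-blocks into frames that use the orderings in the required proportions, and apply the Wyner--Ziv code to frames. The rates average, and the second moments are unchanged. Other weights follow by approximation.
\end{IEEEproof}

The next proposition shows that this scheme meets Lemma \ref{lem:sato} when the sources are noisy versions of $\bU$.

\begin{prop}\label{prop:coop}
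Let $\bU$ be as in Lemma \ref{lem:worst}, and suppose that (\ref{eq:factor}) holds with $\rho^*_{jk}$ the correlation coefficient of $U_j$ and $U_k$. Then the hybrid scheme achieves $\prod_kD_k=\det\Sigma/\Gamma^b$ with received matrix at most $\bP$.
\end{prop}

\begin{IEEEproof}
Take $b$ independent copies of $(\bU,\bX,\bY)$, and let $\bU_k\in\mathbb{R}^b$ collect the copies of $U_k/\sqrt{\Var U_k}$. With further independent standard Gaussians $\xi_k$, put
\begin{align}\label{eq:model}
S_k=\ba_k^T\bU_k+\sqrt{1-\|\ba_k\|^2}\,\xi_k .
\end{align}
By (\ref{eq:factor}), this vector has covariance $\Sigma$. In the rest of this proof, $\bY$ denotes all the outputs. By Lemma \ref{lem:worst}, the pairs $(S_k,\bU_k)$ are conditionally independent given $\bY$, and the conditional law of the $k$-th pair depends only on $\bY_k$. Hence, for the natural ordering,
\[
I(\bS;\bY)=\frac12\log\frac{\det\Sigma}{\prod_k\Var(S_k|\bY_k)},\qquad
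I(\bU_k;\bY|\bS,\bU_1,\ldots,\bU_{k-1})=R_k .
\]
These $K+1$ terms add up to $I(\bS,\bU_1,\ldots,\bU_K;\bY)=\frac b2\log\Gamma$, which is the claim. The argument applies to every ordering, so the claim holds on the whole convex hull of rate vectors.
\end{IEEEproof}

\subsection{Matching the Inner and Outer Bounds}

Here $K=2$ and $b=1$. Negating $S_1$ or $X_1$ if necessary, we assume $\Sigma_{12}\ge0$ and $\bP_{12}\ge0$.

If $\phi\ge\theta$, send $X_1=\pm\sqrt{P_1}S_1$ and $X_2=\sqrt{P_2}S_2$, with a shared random sign of mean $\cos\phi/\cos\theta$ (any mean if $\cos\theta=0$). The received matrix is $\bP$, and both receivers attain $g_k(0)$. From now on, $0<\phi<\theta$.

We describe variables in a two-dimensional space of Gaussian variables by their angles, with covariance as the inner product. Define
\begin{align}
\tau_k(x)=\frac{P_k\sin x\cos x}{1+P_k\sin^2x},\qquad \vartheta_k(x)=\operatorname{arccot}\tau_k(x).
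\end{align}
For $0<x<\pi/2$ we have $0<\tau_k(x)<\cot x$, so $x<\vartheta_k(x)<\pi/2$.

Suppose that $V$, $X_k$, $V'$ lie at angles $0$, $x$, $\vartheta$ and have variances $1$, $P_k$, $1$. Direct calculation gives $\Var(V|Y_k)=g_k(x)$, $\Var(V'|Y_k)=g_k(\vartheta-x)$ and
\begin{align}\label{eq:cov}
\Cov(V,V'|Y_k)=\frac{\cos\vartheta-P_k\sin x\sin(\vartheta-x)}{1+P_k}
=g_k(x)\sin\vartheta\,\big(\cot\vartheta-\tau_k(x)\big).
\end{align}
Thus $V$ and $V'$ are independent given $Y_k$ exactly when $\vartheta=\vartheta_k(x)$. Their conditional covariance matrix has determinant $\sin^2\vartheta/(1+P_k)$, so
\begin{align}\label{eq:det}
g_k(\vartheta-x)=\frac{\sin^2\vartheta}{1+P_k\sin^2x}\qquad\text{for }\vartheta=\vartheta_k(x).
\end{align}
By (\ref{eq:cov}), the first branch of $f_k(\psi)$ applies exactly when $\theta\le\vartheta_k(\psi)$. By (\ref{eq:det}), $f_k$ is continuous on $(0,\pi/2)$.

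\begin{lemma}\label{lem:geometry}
The maximizers $\delta_k^*$ are unique and positive. In Lemma \ref{lem:worst}, the variables $U_2,X_2,X_1,U_1$ lie at angles
\[
0,\qquad\delta_2^*,\qquad\delta_2^*+\phi,\qquad\theta^*=\delta_2^*+\phi+\delta_1^*<\pi/2 .
\]
Moreover $\vartheta_1(\phi+\delta_2^*)=\theta^*$,
\begin{align}\label{eq:Gamma}
\Gamma=\frac{\sin^2\theta^*}{g_1(\delta_1^*)g_2(\delta_2^*)}=J_1(\delta_1^*)=J_2(\delta_2^*),
\end{align}
and $\tau_2(\delta)\le\tau_1(\phi+\delta)$ for $0<\delta\le\delta_2^*$.
\end{lemma}

\begin{IEEEproof}
Let $\eta=N_{12}$. The equation $\Psi_{12}=0$ reads $\eta(\Gamma-1)=\bP_{12}$, so $0<\eta<1$. We have
\[
X_1=\Psi_1U_1+\eta\Psi_2U_2,\qquad X_2=\eta\Psi_1U_1+\Psi_2U_2,\qquad \Expt U_1U_2=\bP_{12}+\eta>0.
\]
The four variables therefore lie at angles $0$, $x_2$, $x_2+\phi$ and $\theta^*=x_2+\phi+x_1<\pi/2$, for some $x_1,x_2>0$. By Lemma \ref{lem:worst}, $U_1$ and $U_2$ are independent given either output. So (\ref{eq:cov}) gives $\tau_1(\phi+x_2)=\tau_2(x_2)=\cot\theta^*$.

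The derivative of $\frac12\log J_2$ is $\tau_1(\phi+\delta)-\tau_2(\delta)$. It is positive at $0$, negative at $\pi/2-\phi$, and zero at $x_2$. As a nonconstant ratio of positive definite quadratic forms in $(\cos\delta,\sin\delta)$, the function $J_2$ has exactly two critical points modulo $\pi$. Hence $x_2$ is its unique maximizer, and the derivative is nonnegative on $[0,x_2]$. By symmetry $x_1=\delta_1^*$. Finally, (\ref{eq:Gamma}) follows from (\ref{eq:Uprop}) and (\ref{eq:det}).
\end{IEEEproof}

We begin with achievability.

\begin{prop}\label{prop:ach}
For $0\le\delta\le\delta_2^*$, the pair $(f_1(\phi+\delta),g_2(\delta))$ is achievable. So is every pair with $\delta_1>\delta_1^*$, $\delta_2>\delta_2^*$ and $D_1D_2\ge\sin^2\theta/J^*$.
\end{prop}

\begin{IEEEproof}
Put $\psi=\phi+\delta$ and $\vartheta=\vartheta_1(\psi)$.

If $\psi\le\theta\le\vartheta$, use uncoded transmission with $S_2,X_2,X_1,S_1$ at angles $0,\delta,\psi,\theta$. This gives $(g_1(\theta-\psi),g_2(\delta))$. If $\psi>\theta$, do the same with $\delta$ reduced to $\theta-\phi$.

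If $\theta>\vartheta$, place $S_2,X_2,X_1$ and a unit-variance variable $U$ at angles $0,\delta,\psi,\vartheta$. Let $S_1=aU+\sqrt{1-a^2}\,\xi$, where $a=\cos\theta/\cos\vartheta$ and $\xi$ is an independent standard Gaussian. Apply Proposition \ref{prop:hybrid} with $\bU_1=U$ and $\bU_2$ empty. Then $D_2=g_2(\delta)$. By (\ref{eq:cov}), $U$ is independent of $S_2$ given $Y_1$, and so is $S_1$. Therefore
\begin{align*}
\tfrac12\log\tfrac1{D_1}&=I(S_1;Y_1,S_2)+I(U;Y_1|S_1,S_2)\\
&=I(S_1;S_2)+I(S_1,U;Y_1|S_2)
=\tfrac12\log\frac{1+P_1\sin^2\psi}{\sin^2\theta}.
\end{align*}
This proves the first claim.

For the second claim, write $D_k^*=g_k(\delta_k^*)$. If $\theta\le\theta^*$, then
\[
f_1(\phi+\delta_2^*)=g_1\big((\theta-\phi-\delta_2^*)^+\big)\le D_1^*.
\]
So $(D_1^*,D_2^*)$ is achievable, and the claim follows.

If $\theta>\theta^*$, apply Proposition \ref{prop:coop} with a fixed ordering and with $(a_1,a_2)$ in the connected set
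\[
\{(a_1,a_2)\in[0,1]^2:a_1a_2=\cos\theta/\cos\theta^*\}.
\]
All the resulting pairs satisfy $D_1D_2=\sin^2\theta/J^*$. They depend continuously on $(a_1,a_2)$, because
\[
e^{-2R_1}=\frac{\Var(Y_1|U_1,S_2)}{\Var(Y_1|S_1,S_2)},\qquad e^{-2R_2}=\frac{\Var(Y_2|U_1,U_2)}{\Var(Y_2|U_1,S_2)},
\]
and each conditioning pair has a nonsingular covariance. When $a_k=1$ we have $R_k=0$ and $D_k=D_k^*$. The whole arc of the hyperbola on which $D_1\ge D_1^*$ and $D_2\ge D_2^*$ is therefore achievable. By (\ref{eq:Gamma}), $D_1^*D_2^*<\sin^2\theta/J^*$. So the segment from $(D_1^*,D_2^*)$ to any pair in the claim meets this arc, and that pair is achievable too.
\end{IEEEproof}

For the converse, we reduce the noise of the second receiver and correlate the two noises so that Sato's argument becomes tight at the given $\delta$.

\begin{lemma}\label{lem:genie}
Let $0<\delta\le\delta_2^*$ and $\psi=\phi+\delta$. There is a constant $\lambda>0$ such that every code meeting the constraint satisfies
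\begin{align}\label{eq:genie}
\frac{\sin^2\vartheta}{e_1(V)}\le1+P_1\sin^2\psi+\lambda\big(d_2-g_2(\delta)\big)
\end{align}
for every unit-variance linear combination $V$ of the sources at angle $\vartheta\in(0,\pi)$ from $S_2$.
\end{lemma}

\begin{IEEEproof}
Put $(u_1,v_1)=\sqrt{P_1}(\cos\psi,\sin\psi)$ and $(u_2,v_2)=\sqrt{P_2}(\cos\delta,\sin\delta)$. Then $\bP=\mathbf u\mathbf u^T+\mathbf v\mathbf v^T$. Let $\alpha=u_1/u_2$ and $\beta=v_2/v_1$, so that $0<\alpha\beta=\tan\delta/\tan\psi<1$. Define
\[
\nu_0=(1+v_1^2)(1-\alpha\beta)\frac\beta\alpha>0,\qquad \nu=\beta^2+\nu_0 .
\]
Then
\begin{align}\label{eq:nu}
\nu+v_2^2=(1+v_1^2)\frac\beta\alpha=(1+v_2^2)\frac{\tau_2(\delta)}{\tau_1(\psi)},
\end{align}
so $\nu\le1$ by Lemma \ref{lem:geometry}. We may thus take $Z_2=\beta Z_1+Z_0+Z'$, with independent Gaussian $Z_0$ and $Z'$ of variances $\nu_0$ and $1-\nu$. Let $\tilde Y=Y_2-Z'$. For a sequence $A^n$, write $\mathcal E(A)=\frac1{2\pi e}\exp(\frac2nh(A^n|S_2^n))$.

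Since $I(S_2^n;Y_2^n)\ge\frac n2\log\frac1{d_2}$, we have $\mathcal E(Y_2)\le(1+P_2)d_2$. The entropy power inequality then gives
\begin{align}\label{eq:epi}
\mathcal E(\tilde Y)\le(1+P_2)d_2-(1-\nu)=\nu+v_2^2+(1+P_2)\big(d_2-g_2(\delta)\big).
\end{align}
Next,
\begin{align*}
h(Y_1^n|S_2^n)-h(\tilde Y^n|S_2^n)&=h(Y_1^n|\tilde Y^n,S_2^n)-h(\tilde Y^n|Y_1^n,S_2^n)\\
&\le h(Y_1^n-\alpha\tilde Y^n)-h(Z_0^n),
\end{align*}
where the second term was bounded by conditioning also on $S_1^n$. The sequence
\[
Y_1-\alpha\tilde Y=X_1-\alpha X_2+(1-\alpha\beta)Z_1-\alpha Z_0
\]
has average power at most
\[
(v_1-\alpha v_2)^2+(1-\alpha\beta)^2+\alpha^2\nu_0=(1+v_1^2)(1-\alpha\beta)=\frac\alpha\beta\,\nu_0 .
\]
Hence $\mathcal E(Y_1)\le\frac\alpha\beta\mathcal E(\tilde Y)$. By (\ref{eq:nu}) and (\ref{eq:epi}), $\mathcal E(Y_1)$ is at most the right side of (\ref{eq:genie}) with $\lambda=(1+P_2)\alpha/\beta$. Finally,
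\[
\frac n2\log\mathcal E(Y_1)=I(\bS^n;Y_1^n|S_2^n)\ge h(V^n|S_2^n)-h(V^n|Y_1^n)\ge\frac n2\log\frac{\sin^2\vartheta}{e_1(V)} .
\]
\end{IEEEproof}

\begin{prop}\label{prop:conv}
Every achievable pair satisfies (\ref{eq:a}), (\ref{eq:b}) and (\ref{eq:c}).
\end{prop}

\begin{IEEEproof}
Lemma \ref{lem:sato} with $V_k=S_k$ and the worst noise gives (\ref{eq:c}), since $\Gamma=J^*$. By symmetry it remains to prove (\ref{eq:a}). We show that $D_1\ge f_1(\phi+\delta)$ whenever $0<\delta\le\delta_2^*$ and $D_2\le g_2(\delta)$. The case $\delta_2=0$ then follows from the continuity of $f_1$.

Put $\psi=\phi+\delta$. Take a sequence of codes that achieves the pair. The forms $e_1$ are bounded, so a subsequence converges to a quadratic form $e$ with $e(S_1)\le D_1$. By Lemmas \ref{lem:sato} and \ref{lem:genie}, every unit-variance $V$ satisfies
\begin{align}\label{eq:limit}
\frac1{1+P_1}\le e(V)\le1,\qquad e(V)\ge\frac{\sin^2\vartheta}{1+P_1\sin^2\psi},
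\end{align}
where $\vartheta$ is the angle between $V$ and $S_2$. The choice $V=S_1$ proves the claim when $\psi\ge\theta$ or $\theta>\vartheta_1(\psi)$.

It remains to treat $\psi<\theta\le\vartheta_1(\psi)$. In the plane of the sources, let $S_2$ and $S_1$ lie at angles $0$ and $\theta$. Take unit-variance variables $A$, $B$, $V$ at angles $\psi$, $\psi+\pi/2$, $\vartheta_1(\psi)$. With $x=\theta-\psi$ and $y=\vartheta_1(\psi)-\psi$, we have $0<x\le y<\pi/2$ and
\[
S_1=A\cos x+B\sin x,\qquad V=A\cos y+B\sin y .
\]
Eliminating the cross term shows that every quadratic form satisfies
\begin{align}\label{eq:identity}
\frac{e(S_1)}{\sin x\cos x}=\frac{e(V)}{\sin y\cos y}+(\cot x-\cot y)\,e(A)-(\tan y-\tan x)\,e(B).
\end{align}
Both coefficients in parentheses are nonnegative. By (\ref{eq:limit}) and (\ref{eq:det}),
\[
e(V)\ge g_1(y),\qquad e(A)\ge g_1(0),\qquad e(B)\le1 .
\]
The quadratic form whose value at $A\cos z+B\sin z$ is $g_1(z)$ meets these three bounds with equality. Comparing (\ref{eq:identity}) for the two forms gives $e(S_1)\ge g_1(x)=f_1(\psi)$.
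\end{IEEEproof}

Propositions \ref{prop:ach} and \ref{prop:conv}, with the receivers also interchanged, prove Theorem \ref{thm:two}.

\subsection{More Than Two Receivers}

\begin{IEEEproof}[Proof of Theorem \ref{thm:general}]
The derivative of $\log\det(I+QG)$ in $q_k$ is the $k$-th diagonal entry of $(G^{-1}+Q)^{-1}$. All $q_k$ are positive, so these entries have a common value $\mu>0$. Put
\begin{align}\label{eq:star}
N^*=\frac1\mu(G^{-1}+Q)^{-1},\qquad M^*=\frac1\mu G,\qquad \bP^*=M^*-N^*\succ0 .
\end{align}
Then $N^*$ is a worst noise for $\bP^*$, with $\Psi=\mu Q$ and $\Gamma=\det T$. The power is $\tr(G^{-1}\bP^*)=\tr(QN^*)=P$. By (\ref{eq:Uprop}), $\Sigma_U=(G+Q^{-1})/\mu$, and its correlation coefficients are the $\rho^*_{jk}$. Proposition \ref{prop:coop} gives achievability.

For the converse, any received matrix $\bP$ with $\tr(G^{-1}\bP)\le P$ satisfies $\tr\big((M^*)^{-1}(\bP+N^*)\big)\le K$. The arithmetic--geometric mean inequality gives $\det(\bP+N^*)\le\det M^*$. Now apply Lemma \ref{lem:sato} with $V_k=S_k$ and $N=N^*$.
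\end{IEEEproof}

For strongly correlated sources we need a converse that certifies a linear precoder. The following one holds without any symmetry. In its statement the $q_k$ are arbitrary positive numbers.

\begin{prop}\label{prop:linear}
Let $b=1$, $G\succ0$, $Q=\diag(q_k)\succ0$, $\sum_kq_k=P$ and $\beta_k\ne0$. Suppose that the uncoded scheme
\[
\bX^\circ=(G^{-1}+Q)^{-1}\diag(\beta_k)\,\bS
\]
has a covariance $\bP^\circ$ with $(G^{-1}\bP^\circ)_{kk}=q_k$ for all $k$. For each nonempty set $\cA$ of receivers, let $N_\cA$ be a worst noise for $\bP^\circ_\cA$, and put $M_\cA=\bP^\circ_\cA+N_\cA$. Suppose that
\begin{align}\label{eq:cone}
G^{-1}=\sum_\cA w_\cA M_\cA^{-1}\qquad\text{for some }w_\cA\ge0,
\end{align}
where each inverse is padded with zeros. Then this scheme, with linear estimation at the receivers, minimizes $\sum_k(\beta_k^2/q_k)\,d_k$ among all codes of total power at most $P$.
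\end{prop}

\begin{IEEEproof}
The uncoded scheme uses power $\tr(G^{-1}\bP^\circ)=P$. Let $e_k^\circ$ be its error forms. Consider any other code, with received matrix $\bP$ and error forms $e_k$, and put $\Delta_k=e_k-e_k^\circ$.

For each $\cA$, let $\bU^\cA=(\Psi^\cA)^{-1}N_\cA^{-1}\bX^\circ_\cA$ be the vector of Lemma \ref{lem:worst}. Its entries are linear combinations of the sources, and $e_k^\circ(U_k^\cA)=1/\Psi_k^\cA$. Lemma \ref{lem:sato} and (\ref{eq:Uprop}) give
\[
\sum_{k\in\cA}\log\big(\Psi_k^\cA e_k(U_k^\cA)\big)+\log\det\big(M_\cA^{-1}(\bP_\cA+N_\cA)\big)\ge0 .
\]
Applying $\log x\le x-1$ to each term and to each eigenvalue,
\[
\sum_{k\in\cA}\Psi_k^\cA\Delta_k(U_k^\cA)+\tr\big(M_\cA^{-1}(\bP_\cA-\bP^\circ_\cA)\big)\ge0 .
\]
Multiply by $w_\cA$ and sum. By (\ref{eq:cone}) and the power constraint,
\begin{align}\label{eq:sum}
\sum_k\sum_{\cA\ni k}w_\cA\Psi_k^\cA\,\Delta_k(U_k^\cA)\ge\tr\big(G^{-1}(\bP^\circ-\bP)\big)\ge0 .
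\end{align}

By Lemma \ref{lem:worst}, every $U_k^\cA$ lies on the affine hyperplane
\begin{align}\label{eq:plane}
\{V:\Expt VX_k^\circ=1+P_k^\circ\}.
\end{align}
If $F$ is uncorrelated with $X_k^\circ$, then $e_k^\circ(F)=\Expt F^2\ge e_k(F)$, so $\Delta_k(F)\le0$. The quadratic form $\Delta_k$ is therefore \emph{concave} on (\ref{eq:plane}).

Let $c_k=\sum_{\cA\ni k}w_\cA\Psi_k^\cA$, which is positive by (\ref{eq:cone}). Let $\bar U_k$ be the mean of the $U_k^\cA$ with weights $w_\cA\Psi_k^\cA/c_k$. Since $N_\cA^{-1}=M_\cA^{-1}+\Psi^\cA$,
\[
c_k\bar U_k=(G^{-1}\bX^\circ)_k+c_kX_k^\circ .
\]
Correlating both sides with $X_k^\circ$ gives $c_k=(G^{-1}\bP^\circ)_{kk}=q_k$. Hence $\bar U_k=\beta_kS_k/q_k$. Jensen's inequality and (\ref{eq:sum}) now yield
\[
\sum_k\frac{\beta_k^2}{q_k}\Delta_k(S_k)=\sum_kc_k\Delta_k(\bar U_k)\ge0 .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:sym}]
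The function $\log\det(I+QG)$ is concave and symmetric in the $q_k$, so $q_k=q=P/K$ maximizes it. This gives the stated $T$, and $\rho^*_{jk}=\rho^*$ for $j\ne k$.

Suppose that $\rho\le\rho^*$. Condition (\ref{eq:factor}) holds with $a_k=\sqrt{\rho/\rho^*}$, or with $a_k=0$ if $\rho=0$. Theorem \ref{thm:general} gives the lower bound. For achievability, note that the model (\ref{eq:model}) is symmetric. Averaging the rates (\ref{eq:rates}) over all orderings therefore makes the $D_k$ equal, and their product is unchanged.

Suppose now that $\rho\ge\rho^*$. Take $\bX^\circ=\beta(G^{-1}+qI)^{-1}\bS=\beta GT^{-1}\bS$, with $\beta>0$ chosen so that the power is $P$. By symmetry $(G^{-1}\bP^\circ)_{kk}=q$. We verify (\ref{eq:cone}).

Every matrix below has one eigenvalue on $\mathbf 1$, indexed by $0$, and one on its orthogonal complement, indexed by $1$. Write $s_i,\gamma_i,t_i$ for the eigenvalues of $\Sigma,G,T$. Write $p_i,p_i^*,z_i^*$ for those of $\bP^\circ,\bP^*,N^*$, where $\bP^*$ and $N^*$ are defined in (\ref{eq:star}). Then
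\[
p_i=\frac{\beta^2\gamma_i^2s_i}{t_i^2},\qquad p_i^*=\frac{q\gamma_i^2}{\mu t_i}.
\]
The condition $\rho\ge\rho^*$ is equivalent to $s_0/t_0\ge s_1/t_1$, hence to $p_0/p_0^*\ge p_1/p_1^*$. The matrices $\bP^\circ$ and $\bP^*$ use the same power, so $p_0\ge p_0^*$ and $p_1\le p_1^*$.

A matrix $N$ with positive eigenvalues $z_0,z_1$ is a worst noise for $\bP^\circ$ if
\[
z_0+(K-1)z_1=K,\qquad z_0+\frac{z_0^2}{p_0}=z_1+\frac{z_1^2}{p_1}.
\]
The starred quantities satisfy these equations. Hence, with $z_1$ determined by the first equation, the left side of the second is at most its right side at $z_0=z_0^*$. It exceeds the right side at $z_0=K$. So there is a solution with $z_0\ge z_0^*$ and $0<z_1\le z_1^*$. The eigenvalues of $M=\bP^\circ+N$ then satisfy
\[
\frac{p_0+z_0}{p_1+z_1}\ge\frac{p_0^*+z_0^*}{p_1^*+z_1^*}=\frac{\gamma_0}{\gamma_1}\ge1 .
\]
It follows that $G^{-1}=wM^{-1}+w'I$ for some $w,w'\ge0$. The identity matrix is a positive combination of the terms in (\ref{eq:cone}) with $|\cA|=1$. Thus (\ref{eq:cone}) holds, and by Proposition \ref{prop:linear} the uncoded scheme minimizes $\sum_kd_k$.

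Its distortions are all equal. Since $\beta S_k/q$ lies on (\ref{eq:plane}), their common value is
\[
1-\frac{(\Expt S_kX_k^\circ)^2}{1+P_k^\circ}=1-\frac q\beta\,\Expt S_kX_k^\circ=1-\frac qK\tr(GT^{-1}\Sigma)=\frac1K\tr(\Sigma T^{-1}).
\]
\end{IEEEproof}

\section{Concluding Remarks}

We have characterized the distortion region for two single-antenna receivers and any number of transmit antennas, and the minimum common distortion of the symmetric system with any number of receivers. In both cases an analog layer with private digital layers is optimal, and no receiver needs to decode a layer meant for another. For asymmetric systems with three or more receivers, Theorem \ref{thm:general} and Proposition \ref{prop:linear} give optimal points only under their stated conditions. The full region in that case is not determined here. Neither is the full region for multi-antenna receivers or for mismatched bandwidth, which includes broadcasting a single Gaussian source.

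\end{document}
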